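\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\dive}{div}

\title[Cross-diffusion with many species and independent drifts]{An alternate scheme for cross-diffusion systems with many species and independent drifts}
\author{Claude}
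\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global weak solutions are constructed for any number $N\ge3$ of populations that share one Darcy pressure, follow different drifts, and have no self-diffusion. The result holds on the torus of every dimension, for logarithmic and porous medium pressures, and for arbitrary bounded nonnegative data. The drifts only need to be continuous ($C^2$ in dimension one) and pairwise different almost everywhere. The proof updates the total density and the distribution of labels in two separate steps. In dimension one, the resulting approximations are compact. In higher dimension, we design a label step whose limits are continuous almost everywhere, turn mixed labels into pure ones by convex integration, and close the alternation by a fixed point argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

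Cells in a tissue and pedestrians in a crowd avoid congested places, whoever causes the congestion, while each type has a preferred velocity of its own. The basic continuum model couples $N$ continuity equations through one pressure:
\begin{equation}\label{e:main}
\partial_t\rho_i+\dive\big(\rho_i(b_i-\nabla\pi(\rho))\big)=0\quad(i=1,\dots,N),\qquad \rho=\rho_1+\dots+\rho_N .
\end{equation}
Here $\rho\,\pi'(\rho)=P'(\rho)$, with $P(\rho)=\rho^\gamma$ and $\gamma\ge1$. The pressure smooths the total density, but not the proportions $\rho_i/\rho$. Along approximate solutions, the flux $(\rho_i/\rho)\nabla P(\rho)$ is therefore a product of two weakly convergent factors.

\smallskip
\paragraph{\textbf{Overview of the problem and state of the art.}}
Models of this kind go back to \cite{BT,GP}. When the drifts coincide, $\rho$ solves a closed equation. The pressure gradient is then strongly compact, and weak solutions exist in every dimension \cite{GPS,Jac}. Self-diffusion of each species also restores compactness \cite{Lab}.

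For different drifts and no self-diffusion, the existence results in the literature concern two species in one dimension. Kim and M\'esz\'aros \cite{KM} treated ordered data and ordered drifts. M\'esz\'aros and Parker \cite{MP1,MP2} and Elbar and Santambrogio \cite{ES} treated logarithmic and fast diffusion pressures by $BV$ estimates. Santambrogio and Schulz \cite{SS} constructed segregated solutions. The most general result, and the closest to ours, is due to Skrzeczkowski \cite{Skr}, who allows all pressure exponents and arbitrary bounded data. Weak solutions are not unique \cite{CJSY,EP}.

With two species, the composition is a single scalar. With three or more, it solves a system of conservation laws, coupled in dimension $d\ge2$ to a velocity that is a singular integral of the composition. To our knowledge, global existence for $N\ge3$ with independent drifts has been open in every dimension, including $d=1$.

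\smallskip
\paragraph{\textbf{Results of this paper.}}
We prove that \eqref{e:main} has a global weak solution on $\T^d$ for every $N$, every $d$, and all bounded nonnegative initial data. Vacuum is allowed, and any species may be absent from any part of the domain. Theorem~\ref{t:main} covers $d\ge2$ and continuous drifts. Theorem~\ref{t:one} covers $d=1$ and drifts of class $C^2$. In both, two drifts may coincide only on a null set.

We borrow the description by labels from the alternate scheme of Almi, Morandotti, and Solombrino \cite{AMS} for the spatially inhomogeneous games of \cite{AFMS}. There, each agent carries a probability distribution over labels, which determines its velocity. Labels and positions are updated in separate steps, each fed with the output of the other. The Lipschitz assumptions of \cite{AMS} exclude a local pressure. Our scheme has a similar splitting, but we apply it to whole trajectories instead of single time steps. For $d\ge2$, one round consists of the following operations:
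\begin{itemize}
\item given a label field $u$, we move the total density with the averaged drift $\sum_iu_ib_i$;
\item we transport the labels along the resulting flow, with a small exchange flux between each pair of species;
\item we make the new labels oscillate, so that they become pure and the exchange fluxes disappear.
\end{itemize}
A fixed point of this round solves \eqref{e:main}. Thanks to the splitting, the nonlinear parabolic equation is always solved exactly, and only the labels are perturbed.

The last operation is convex integration in the sense of De Lellis and Sz\'ekelyhidi \cite{DLS}. The plane waves and the constraint that we use for a single pair are adapted from the theory of the incompressible porous media equation \cite{CFG,Sz}. That method needs open sets on which the species involved are bounded below. Producing them for a system is the main difficulty. We use flux-limited exchanges of widely separated strengths, which allow De Giorgi's iteration to be applied to one species at a time (for the scalar total variation flow, see \cite{DGK}). The exchanges vanish quadratically with the concentrations, so that traces of one species do not obstruct the separation of the others.

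For $d\ge2$, the solutions satisfy $\rho_i\rho_k=0$ for $i\ne k$. Mixed initial data are thus attained weakly, and we claim no inequality for the entropy $\sum_i\int\rho_i\log\rho_i$. The energy identity does hold for gradient drifts (Remark~\ref{r:energy}). We do not decide whether vanishing viscosity limits solve \eqref{e:main} when $d\ge2$ and $N\ge3$.

\smallskip
Section~\ref{s:setting} fixes the setting and Section~\ref{s:scheme} defines the scheme. Sections~\ref{s:cont} and~\ref{s:pure} deal with the continuity of the labels and with their oscillations. Existence is proved in Section~\ref{s:exist} for $d\ge2$ and in Section~\ref{s:one} for $d=1$.

\section{The mathematical setting}\label{s:setting}

\paragraph{\textbf{Basic notation.}}
We write $Q=(0,1)\times\T^d$ and $y=(t,x)$. The operators $\nabla$, $\dive$, $\Delta$ act on $x$. We fix $p=4(d+2)$ and set
\[
[F]_B=\Big(\frac1{|B|}\int_B|F|^p\Big)^{1/p}.
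\]
The orthogonal projection $\PP$ onto divergence-free fields on $\T^d$ is bounded on $L^r$ for $1<r<\infty$. Let $\cP\subset\R^N$ be the simplex of probability vectors. For $u\in\cP$ we put $b_u=\sum_iu_ib_i$. The set $\cU=L^\infty(Q;\cP)$ carries the weak$^*$ topology.

A function $X$ is \emph{essentially continuous} at $y_0$ if there is a value $X(y_0)$ such that, for every $\varepsilon>0$, $|X-X(y_0)|\le\varepsilon$ a.e.\ in some neighborhood of $y_0$. In that case, $X^n\to X$ \emph{near $y_0$} means that, for every $\varepsilon>0$, there is a neighborhood of $y_0$ in which $|X^n-X(y_0)|\le\varepsilon$ a.e.\ for all large $n$.

\smallskip
\paragraph{\textbf{Functional setting.}}
The data $\rho_i^0\in L^\infty(\T^d)$ are nonnegative, and the drifts satisfy
\begin{itemize}
\item[$(b_1)$] $b_i\colon[0,\infty)\times\T^d\to\R^d$ is continuous;
\item[$(b_2)$] for $i\ne k$, the set $\{b_i=b_k\}$ has measure zero.
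\end{itemize}
We use the usual notion of solution, as in \cite{Skr}. A \emph{global weak solution} consists of functions $\rho_i\ge0$ that, for every $T$, are bounded on $(0,T)\times\T^d$ with $P(\rho)\in L^2(0,T;H^1)$, and satisfy
\begin{equation}\label{e:weak}
\iint\rho_i\,\partial_t\varphi+\Big(\rho_ib_i-\frac{\rho_i}{\rho}\nabla P(\rho)\Big)\cdot\nabla\varphi+\int\rho_i^0\,\varphi(0)=0
\end{equation}
for all $\varphi\in C_c^\infty([0,\infty)\times\T^d)$. The value of $\rho_i/\rho$ on $\{\rho=0\}$ is irrelevant, since $\nabla P(\rho)=0$ a.e.\ there.

A solution on $Q$ is weakly continuous in time up to $t=1$, and its final values are again bounded and nonnegative. Solutions can therefore be concatenated, and it suffices to work on $Q$.

\section{The alternate scheme}\label{s:scheme}

Fix $\nu\in(0,1)$ and $u\in\cU$. Let $\rho^0_{i,\nu}$ be $\nu$ plus the mollification of $\rho_i^0$ at scale $\nu$. Let $b_u^\nu$ be the space-time mollification of $1_Qb_u$ at the same scale.

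\smallskip
{\bf Step 1.} We update the positions by solving
\begin{equation}\label{e:pos}
\partial_t\rho+\dive M=0,\qquad M=\rho\,b_u^\nu-\nabla P(\rho),\qquad\rho(0)=\sum_i\rho^0_{i,\nu}.
\end{equation}
The maximum principle gives positive upper and lower bounds depending on $\nu$. Hence there is a unique smooth solution \cite[Chapter~V]{LSU}, and it depends continuously on $u$.

\begin{lemma}\label{l:pos}
The following bounds are uniform in $u$ and $\nu$:
\begin{itemize}
\item[$(i)$] $\rho\le\rho_{\max}$, $\|M\|_{L^2(Q)}\le C$, and $\int_{\{\rho<\delta\}}|M|^2\le C\delta$ for $\delta\in(0,1)$;
\item[$(ii)$] $\rho$ is H\"older continuous on compact subsets of $Q$;
\item[$(iii)$] for each $\delta>0$, $\nabla\rho$ and $M$ are bounded in $L^{2p}(\{\rho\ge\delta,\ \delta\le t\le1-\delta\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varrho=(\rho-1)^+$ and $r\ge2$. Since $P'\ge1$ on $[1,\infty)$ and the drift is bounded,
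\[
\frac{d}{dt}\int\varrho^r+\int|\nabla\varrho^{r/2}|^2\le Cr^2\Big(1+\int\varrho^r\Big).
\]
The Moser--Alikakos iteration \cite{Ali} bounds $\rho$. Testing \eqref{e:pos} with $P(\rho)$ and with $\min\{P(\rho),P(\delta)\}$ gives the rest of $(i)$.

Bounded nonnegative solutions of $\partial_t\rho=\Delta\rho^\gamma-\dive(\rho b)$, with $\gamma\ge1$ and $b$ bounded, satisfy an interior H\"older estimate that depends only on these bounds \cite[Theorem~A]{HZ}. This is $(ii)$.

By $(ii)$, each point of the set in $(iii)$ is the center of a cylinder of fixed size on which $\rho\ge\delta/2$. There, $\rho$ solves a linear uniformly parabolic equation with the H\"older coefficient $P'(\rho)$, and the source is the divergence of a bounded field. The interior Calder\'on--Zygmund gradient estimate (see, e.g., \cite{Kry}) gives $(iii)$.
\end{proof}

{\bf Step 2.} We now update the labels. By $(b_1)$ and $(b_2)$, almost all of $Q$ is covered by disjoint open cubes $U$ with the following property. After a renumbering of the species that depends on $U$, there is a basis of unit vectors $e_1,\dots,e_d$ such that
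\[
e_m\cdot(b_i-b_k)>0\quad\text{on $\overline U$, for all $m$ and all $i<k$.}
\]
Indeed, at a point where the drifts are distinct, one takes the $e_m$ close to a direction that separates them.

On $U$ we write $\partial_m=e_m\cdot\nabla$, and fix $c_U\in(0,1)$ with $\frac12\sum_m|e_m\cdot\xi|\ge c_U|\xi|$ for all $\xi$. Choose positive numbers $\varepsilon_0,\dots,\varepsilon_{N-1}$, depending on $U$, with
\begin{equation}\label{e:hier}
c_U\,\varepsilon_k\ge4dN^3\varepsilon_{k-1}.
\end{equation}
We take them so small that, on $\overline U$ and for $i<k$,
\begin{equation}\label{e:cone}
N^2|A|^2<(b_i-b_k)\cdot A\qquad\text{for all }A\in\mathcal A_U:=\Big\{\sum_mt_me_m:\ \varepsilon_0\le t_m\le2\varepsilon_{N-1}\Big\}.
\end{equation}
Put $r_k=\lambda_k+\dots+\lambda_N$, $\mathsf h(s)=\min\{s^+/\nu,1\}$, and $\omega_i=\mathsf h(r_{i+1}-\lambda_i)$. At the points of $U$ whose distance from $\partial U$ is at least $\nu$, define for $i<k$
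\begin{equation}\label{e:flux}
j_{ik}=-j_{ki}=\rho\min\{\lambda_i,\lambda_k\}^2\sum_m\Big(\varepsilon_0+\varepsilon_i\big[\omega_i\,\mathsf h(-\partial_m\lambda_i)+(1-\omega_i)\,\mathsf h(\partial_mr_{i+1})\big]\Big)e_m .
\end{equation}
Elsewhere $j_{ik}=0$, and always $j_{ii}=0$. The new labels solve
\begin{equation}\label{e:lab}
\partial_t(\rho\lambda_i)+\dive\Big(\lambda_iM+\sum_kj_{ik}\Big)=\nu\Delta\lambda_i,\qquad(\rho\lambda_i)(0)=\rho^0_{i,\nu}.
\end{equation}

\begin{lemma}\label{l:lab}
Problem \eqref{e:lab} has a unique solution $\lambda\in\cU\cap L^2(0,1;H^1)$. Both $\lambda$ and $j$ depend continuously on $u$, as elements of $L^2(Q)$.
\end{lemma}

\begin{proof}
Pose the problem in the plane $\sum_i\lambda_i=1$, with $\min\{\lambda_i,\lambda_k\}$ truncated to $[0,1]$. The flux is then a bounded Lipschitz function of $(\lambda,\nabla\lambda)$. It vanishes outside finitely many disjoint compact sets.

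On each of these sets, use the local coordinates $\lambda_1,\dots,\lambda_{N-1}$. The vector $\nu\nabla\lambda_i-\sum_kj_{ik}$ involves only the gradients $\nabla\lambda_1,\dots,\nabla\lambda_i$, and it is strongly monotone in $\nabla\lambda_i$. The system is therefore strongly monotone in $\nabla\lambda$ for the quadratic form $\sum_{i<N}K^{-i}\lambda_i^2$, if $K$ is large. Outside these sets it is strongly monotone for every positive form. Choose a smooth field $\mathsf A(y)$ of positive forms that equals the given one on each set. The difference $e$ of two solutions satisfies
\[
\frac{d}{dt}\int\rho\,\mathsf Ae\cdot e+c\int|\nabla e|^2\le C\int|e|^2 .
\]
The same computation shows that, in the unknown $(\rho\mathsf A)^{1/2}(\lambda-\lambda_*)$ with $\lambda_*\in\cP$ fixed, the spatial operator is strongly monotone up to a multiple of the identity. It is also Lipschitz from $H^1$ to $H^{-1}$. Existence, uniqueness, and continuous dependence in $L^2(0,1;H^1)$ follow from the theory of monotone operators \cite[Chapter~2]{JLL}.

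Finally, $j_{ik}=0$ where $\lambda_i\le0$. Testing with the negative part of $\lambda_i$ gives $\lambda_i\ge0$.
\end{proof}

We add a passive variable $w$, which will record the oscillating part of $M$. It ranges over
\[
\cW=\Big\{w\in L^p(Q;\R^d):\ \dive w=0,\ \ \|w\|_p\le1+2\|\PP\|_{L^p\to L^p}\,\rho_{\max}\max_i\|b_i\|_{L^\infty(Q)}\Big\},
\]
with the weak topology. The two steps define a continuous map
\[
z^\nu(u,w)=(u,w,\rho,M,\lambda,j)
\]
from $\cU\times\cW$ into a compact metric space $\mathcal Y$ that does not depend on $\nu$. In $\mathcal Y$, the component $\rho$ converges locally uniformly and the others converge weakly. We denote by $\cZ$ the compact set of all limits of sequences $z^{\nu_n}(u^n,w^n)$ with $\nu_n\to0$.

\section{Continuity of the labels}\label{s:cont}

We begin with a scalar statement. It requires dissipation only at the levels in an interval $I$, which is what makes it applicable to our system.

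\begin{lemma}\label{l:DG}
Let $V\Subset Q$ be an open cube, $I\subset(0,1)$ a compact interval, and $T$ the projection of $\R$ onto $I$. Let $\nu_n\to0$, and let $(\rho^n,M^n)$ come from Step~1, with $\rho^n\to\rho>0$ uniformly on $\overline V$. Let $\ell^n\colon V\to[0,1]$ satisfy $\nabla\ell^n\in L^2$, $\ell^n\rightharpoonup\ell$, and
\[
\partial_t(\rho^n\ell^n)+\dive(\ell^nM^n+j^n)=\nu_n\Delta\ell^n,
\]
with $j^n$ uniformly bounded. Assume that there are $c,C>0$ and $B\in\R^d$ such that
\begin{equation}\label{e:coer}
-j^n\cdot\nabla\ell^n\ge\rho^n(\ell^n)^2\big(c|\nabla\ell^n|-B\cdot\nabla\ell^n\big)-C\qquad\text{a.e.\ on }\{\ell^n\in I\}.
\end{equation}
Then $T(\ell)$ is essentially continuous at almost every point of $V$, and $T(\ell^n)\to T(\ell)$ near every point of essential continuity.
\end{lemma}

\begin{proof}
We omit the index $n$ in the first two paragraphs. For $\kappa<\kappa'$ in $I$, let $Y(s)=\min\{(s-\kappa)^+,\kappa'-\kappa\}$. Let $\eta$ and $Z$ be the primitives of $Y$ and of $s^2Y'(s)$ that vanish at $0$. On $[0,1]$ we have $Y^2/2\le\eta\le Y$ and $0\le Z\le Y$. Multiplying the equation by $Y(\ell)$ and using \eqref{e:coer}, we get
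\[
\partial_t(\rho\eta)+\dive(\eta M+Yj)+c'|\nabla Y|\le\rho B\cdot\nabla Z+C1_{\{\ell\ge\kappa\}}+\nu\Delta\eta,
\]
where $\eta,Y,Z$ are evaluated at $\ell$. The function $\Theta=1+|M|+|\nabla\rho|$ is bounded in $L^p(V)$ by Lemma~\ref{l:pos}. Let $V_r\subset V_R\subset V$ be concentric space-time cubes of sides $r<R$, and let $\varphi$ be a cutoff between them. Test with $\varphi$ and integrate the terms containing $\nabla Z$ and $\Delta\eta$ by parts. This gives
\begin{equation}\label{e:cacc}
\sup_t\int(\varphi Y)^2dx+\iint|\nabla(\varphi Y)|\le CE,\qquad E:=\Big(\frac1{R-r}+\frac{\nu}{(R-r)^2}\Big)\int_{V_R\cap\{\ell\ge\kappa\}}\Theta .
\end{equation}

The inequalities of H\"older and Sobolev give $\int|g|^{1+2/d}dx\le C\|\nabla g\|_1\|g\|_2^{2/d}$ for compactly supported $g$. Hence
\begin{equation}\label{e:DG}
(\kappa'-\kappa)^{1+2/d}\,|V_r\cap\{\ell\ge\kappa'\}|\le CE^{1+1/d}.
\end{equation}
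Apply this with the sides $h(1+2^{-m})/2$ and the levels $\kappa'-2^{-m}(\kappa'-\kappa)$. Suppose that $(1+\nu/h)[\Theta]_{V_h}\le L$. The measures $\mu_m$ of the superlevel sets, divided by $|V_h|$, satisfy
\[
\mu_{m+1}\le C^{m+1}\mu_m^{(1-1/p)(1+1/d)},
\]
with $C$ independent of $h$. The exponent exceeds one. So there is $\varepsilon=\varepsilon(L,\kappa'-\kappa)>0$ such that
\begin{equation}\label{e:eps}
|V_h\cap\{\ell\ge\kappa\}|\le\varepsilon|V_h|\quad\Longrightarrow\quad\ell\le\kappa'\ \text{ a.e.\ in }V_{h/2}.
\end{equation}
The same argument gives the corresponding lower bounds.

By \eqref{e:cacc} with $[\kappa,\kappa']=I$, the gradients $\nabla T(\ell^n)$ are bounded in $L^1_{\rm loc}(V)$. Moreover, $\partial_t(\rho^n\ell^n)$ is bounded in $L^2_tH^{-2}_x$. One factor being regular in space and the other in time, the product $\rho^n\ell^n\,T(\ell^n)$ converges to the product of the weak limits \cite[Lemma~5.1]{PLL}. Thus $(\ell^n-\ell)(T(\ell^n)-T(\ell))\rightharpoonup0$. This quantity dominates $|T(\ell^n)-T(\ell)|^2$, so $T(\ell^n)\to T(\ell)$ in $L^2(V)$.

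Consequently, for levels in the interior of $I$, the limit $\ell$ satisfies \eqref{e:DG} with $\nu=0$ and with $\Theta$ a weak limit point of $\Theta^n$. It therefore satisfies \eqref{e:eps}. It follows that $T(\ell)$ is essentially continuous at each common Lebesgue point of $T(\ell)$ and $\Theta^p$.

Finally, let $y_0$ be any point of essential continuity, and let $T(\ell)(y_0)<\kappa<\kappa'<\max I$. On some fixed cube $V_h$ centered at $y_0$, we have $|V_h\cap\{\ell^n\ge\kappa\}|\to0$. By \eqref{e:eps}, $\ell^n\le\kappa'$ on $V_{h/2}$ for large $n$. The lower bound is analogous.
\end{proof}

A \emph{field} is a function $X[z]$ on $Q$ that depends on $z\in\cZ$. We usually omit the argument $z$. The field is \emph{continuous at $(z_0,y_0)$} if, for every $\varepsilon>0$, there are neighborhoods of $z_0$ and $y_0$ such that $|X[z]-X[z_0](y_0)|\le\varepsilon$ a.e.\ in the second, for every $z$ in the first. If a bounded field is continuous at $(z_0,y)$ for almost every $y$ in a set $E$, then $X[z]\to X[z_0]$ in $L^r(E)$ as $z\to z_0$, for every $r<\infty$.

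A point $y$ is \emph{regular} for $z$ if it lies in one of the cubes $U$, $\rho(y)>0$, and $\lambda$ is essentially continuous at $y$.

\begin{proposition}\label{p:cont}
Let $z\in\cZ$. Almost every point of $\{\rho>0\}$ is regular, and the field $\lambda$ is continuous at $(z,y)$ for every regular $y$. Moreover,
\begin{equation}\label{e:limit}
M=\rho b_u-\nabla P(\rho),\qquad\partial_t(\rho\lambda_i)+\dive\Big(\lambda_iM+\sum_kj_{ik}\Big)=0,\qquad(\rho\lambda_i)(0)=\rho_i^0,
\end{equation}
and $j_{ik}\in\rho\min\{\lambda_i,\lambda_k\}^2\mathcal A_U$ a.e.\ in $U$, for $i<k$.
\end{proposition}

\begin{proof}
Take any sequence $z^{\nu_n}(u^n,w^n)\to z$ with $\nu_n\to0$, and work in $U\cap\{\rho>0\}$. Call a point \emph{$k$-regular} if $\lambda_1,\dots,\lambda_k$ are essentially continuous there. We prove by induction on $k<N$ that almost every point is $k$-regular, and that $\lambda_i^n\to\lambda_i$ near every $k$-regular point for $i\le k$. For $k=0$ there is nothing to prove.

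Let $y_0$ be $(k-1)$-regular, let $\bar r=r_k(y_0)$, and let $\delta>0$. There is a cube $V\ni y_0$ on which $|r_k^n-\bar r|\le\delta$ for large $n$. If $\bar r\le6\delta$, then $0\le\lambda_k^n\le7\delta$ on $V$. Otherwise, set $I=[\delta,\bar r/2-\delta]$. We check \eqref{e:coer} for two linear functions of $\lambda^n$, omitting $n$.

First let $\ell=\lambda_k$, whose flux is $j=\sum_{l>k}j_{kl}-\sum_{i<k}j_{ik}$. If $\ell\in I$, then $r_{k+1}\ge\lambda_k+\delta$. So $\omega_k=1$ for large $n$, and $\sum_{l>k}\min\{\lambda_k,\lambda_l\}^2\ge\ell^2/N^2$. The terms of $j$ that do not contain $\varepsilon_k$ have total size at most $2dN\varepsilon_{k-1}\rho\ell^2$. Since $s\,\mathsf h(s)\ge\max\{s^+-\nu,0\}$,
\[
-j\cdot\nabla\ell\ge\rho\ell^2\Big(\frac{\varepsilon_k}{N^2}\sum_m\frac{|\partial_m\ell|-\partial_m\ell}{2}-2dN\varepsilon_{k-1}|\nabla\ell|\Big)-C .
\]
By \eqref{e:hier}, this implies \eqref{e:coer}.

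Next let $\ell=r_{k+1}$, whose flux is $j=-\sum_{i\le k<l}j_{il}$. If $\ell\in I$, then $\lambda_k>r_{k+1}$. So $\omega_k=0$, and $\sum_{l>k}\min\{\lambda_k,\lambda_l\}^2\ge\ell^2/N$. For every $i$ we also have $\sum_{l>k}\min\{\lambda_i,\lambda_l\}^2\le\ell^2$. The same inequality follows, with $+\partial_m\ell$ in place of $-\partial_m\ell$.

Lemma~\ref{l:DG} thus applies to both functions. Since $|\lambda_k^n+r_{k+1}^n-\bar r|\le\delta$, we have
\[
\big|\lambda_k^n-\bar r/2-T(\lambda_k^n)+T(r_{k+1}^n)\big|\le C\delta\quad\text{on }V,
\]
with an absolute constant $C$. The same holds in the limit. Hence the essential oscillation of $\lambda_k$ is at most $C\delta$ at almost every point of $V$. If $y_0$ is $k$-regular, we also get $|\lambda_k^n-\lambda_k(y_0)|\le C\delta$ in a fixed neighborhood of $y_0$, for large $n$. Countably many cubes $V$ cover the $(k-1)$-regular points, and $\delta$ is arbitrary. This completes the induction.

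Let $y$ be regular and $\varepsilon>0$. The sequence was arbitrary, so an argument by contradiction gives $\nu_0>0$ and open neighborhoods of $z$ in $\mathcal Y$ and of $y$ in $Q$ with the following property. Every state $z^\nu(u',w')$ with $\nu<\nu_0$ in the first neighborhood has its labels within $\varepsilon$ of $\lambda(y)$ on the second. This bound passes to weak limits, which proves continuity at $(z,y)$.

In particular, $\lambda^n\to\lambda$ strongly on $\{\rho>0\}$. On $\{\rho=0\}$, both $M^n$ and $j^n$ tend to zero in $L^1$, by Lemma~\ref{l:pos}$(i)$ and \eqref{e:cone}. We can therefore pass to the limit in \eqref{e:pos} and \eqref{e:lab}. The last assertion holds because $\mathcal A_U$ is compact and convex.
\end{proof}

\section{From mixed to pure labels}\label{s:pure}

In this section and the next, $d\ge2$. Let $\cO_i$ be the set of points $(z,y)\in\cZ\times Q$ such that $y$ lies in one of the cubes $U$, $\rho[z](y)>0$, and $\lambda_i$ is bounded below by a positive constant in a product neighborhood of $(z,y)$. This set is open. We put $\cO_{ik}=\cO_i\cap\cO_k$ and $G_{ik}=\rho(b_i-b_k)$. The section of a set $\cC\subset\cZ\times Q$ at $z$ is denoted by $\cC(z)$. By Proposition~\ref{p:cont},
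\begin{equation}\label{e:absent}
\lambda_i=0\quad\text{a.e.\ on }\{\rho>0\}\setminus\cO_i(z).
\end{equation}

Consider bounded fields $\Lambda_i$, $H_{ik}$, $S_{ik}$, $R_{ik}$, $W$, and $\alpha_{ik}$ ($i\ne k$), with $\sum_i\Lambda_i=1$, $\dive W=0$, and $H,S,R$ antisymmetric in $(i,k)$. Here $H_{ik},R_{ik},W$ take values in $\R^d$, and the others are scalar. Set
\begin{gather*}
v_i=\Lambda_i+\sum_kS_{ik},\qquad J_{ik}=H_{ik}+R_{ik},\qquad\tM=M-w+W,\\
\beta_i=v_i-\sum_{k\ne i}\alpha_{ik},\qquad\Gamma_{ik}=\alpha_{ik}\alpha_{ki}\,G_{ik}\cdot J_{ik}-|J_{ik}|^2 .
\end{gather*}
The current labels are $v$ and the current exchange fluxes are $J$. The amount $\alpha_{ik}$ of species $i$ is reserved for the exchange with species $k$, and the amount $\beta_i$ is free. We call such a collection an \emph{admissible family} if:
\begin{itemize}
\item[$(A_1)$] $W$, $S_{ik}$, $R_{ik}$, and $\alpha_{ik}-\min\{\lambda_i,\lambda_k\}/N$ are continuous functions with compact support in $\cZ\times Q$. The last three are supported in $\cO_{ik}$.
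\item[$(A_2)$] $\Lambda_i-\lambda_i$ and $H_{ik}-j_{ik}$ vanish outside compact subsets of $\cO_i$ and $\cO_{ik}$, respectively. The field $\Lambda$ is continuous at $(z,y)$ whenever $y$ is regular for $z$, and $H$ is weakly continuous in $z$.
\item[$(A_3)$] For every $z$,
\[
\partial_t(\rho\Lambda_i)+\dive\Big(\Lambda_iM+\sum_kH_{ik}\Big)=0,\qquad\partial_t(\rho S_{ik})+\dive\big(S_{ik}\tM+R_{ik}\big)=0 .
\]
\item[$(A_4)$] On each compact subset of $\cO_i$, $\beta_i$ has a positive lower bound, valid a.e.\ on every section. The same holds for $\alpha_{ik}$ and $\Gamma_{ik}$ on compact subsets of $\cO_{ik}$.
\end{itemize}
The \emph{initial family} has $\Lambda=\lambda$, $H=j$, $S=R=W=0$, and $\alpha_{ik}=\min\{\lambda_i,\lambda_k\}/N$. It is admissible by Proposition~\ref{p:cont} and \eqref{e:cone}.

For every admissible family, \eqref{e:absent} and $(A_4)$ give
\begin{equation}\label{e:Jbound}
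v\in\cU,\qquad|J_{ik}|\le v_iv_k|G_{ik}| .
\end{equation}
Moreover, $\rho v$ is strongly continuous in $z$ with values in $L^p$, and $v$ is weakly continuous. We introduce
\[
f=W-\PP(\rho b_v),\qquad\cE=\int_Q\Big(\sum_{i\ne k}\alpha_{ik}-|v|^2\Big),\qquad D_{ik}=\alpha_{ik}+\alpha_{ki}+\min\{\beta_i,\beta_k\}^2 .
\]
Then $f\in C(\cZ;L^p)$ and $|\cE|\le1$. Our goal is to lower $\cE$ by a multiple of $\int D_{ik}$ while changing $f$ very little. The local numbering of Step~2 plays no further role, and we describe the construction for the pair $(1,2)$.

Since $M$ is unbounded, errors in $(A_3)$ will be small only in $L^p$. The first lemma removes them by uniformly small corrections. It uses a parabolic version of Bogovski\u{\i}'s formula \cite{Bog}. A \emph{box of shape $\delta$ and size $h$} is the product of a closed time interval of length $\delta h$ and a closed cube of side $h$.

\begin{lemma}\label{l:corr}
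There are $c_*,C_*>0$, depending only on $d$, with the following property. Let $B$ be a box of shape $\delta$ and size $h$. Near $B$, let $\rho>0$ be continuous, $\nabla\rho,M\in L^p$, and $\partial_t\rho+\dive M=0$. Let $E\in L^p(B)$ have mean zero. If
\begin{equation}\label{e:small}
\delta[M]_B+h[\nabla\rho]_B\le c_*\min_B\rho,
\end{equation}
then there are continuous $\sigma,\zeta$, supported in $B$, such that
\[
\partial_t(\rho\sigma)+\dive(\sigma M+\zeta)=E,\qquad\frac{|\sigma|}{\delta}+\frac{|\zeta|}{\rho}\le\frac{C_*\,h[E]_B}{\min_B\rho}.
\]
Suppose that the data depend continuously on a parameter in a metric space, with the uniform topology for $\rho$ and the weak $L^p$ topology for $\nabla\rho,M,E$. Then the solution is defined, and is continuous in the uniform norm, on a neighborhood of the set of parameters that satisfy \eqref{e:small}.
\end{lemma}

\begin{proof}
Rescale $B$ to the unit cube, and fix a smooth $\psi$ with integral one supported in its interior. Let $\mathsf D_r(t,x)=(r^2t,rx)$. For $F\in L^p$ define
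\[
\mathcal SF(y)=\int_0^1\!\!\int F(y')\,\psi(y'+y'')\,(2rt'',x'')\,r^{-d-2}\,dy'\,dr,\qquad y''=(t'',x'')=\mathsf D_r^{-1}(y-y').
\]
The paths $r\mapsto y'+\mathsf D_ry''$ stay in the cube, so $(\sigma',\zeta')=\mathcal SF$ is supported there. Differentiating a test function along these paths gives
\[
\partial_t\sigma'+\dive\zeta'=F-\psi\int F .
\]
Let $\mathcal B$ be the Banach space of pairs supported in the cube with $\sigma',\nabla\sigma',\zeta'\in C^{1/4}$. For fixed $r$ and $y$, the kernel is supported in a set of measure $Cr^{d+2}$. A space derivative costs $r^{-1}$ and a time derivative costs $r^{-2}$, while $\sigma'$ carries an extra factor $r$. The inner integral therefore has $\mathcal B$-norm at most $Cr^{-1/2-(d+2)/p}\|F\|_p$, which is integrable in $r$. The kernel is smooth for $r>0$. Hence $\mathcal S\colon L^p\to\mathcal B$ is compact.

Set $\mathcal M(\sigma',\zeta')=(\delta M\cdot\nabla\sigma'+h\nabla\rho\cdot\zeta')/\rho$, where $\nabla\rho$ is computed in the original variables. For $c_*$ small, \eqref{e:small} gives $\|\mathcal S\mathcal M\|\le1/2$. We can then solve
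\[
(\sigma',\zeta')=\mathcal SF,\qquad F=hE/\rho-\mathcal M(\sigma',\zeta').
\]
Put $\sigma=\delta\sigma'$ and $\zeta=\rho\zeta'$. Both $\rho$ and $\sigma$ lie locally in $L^2_tH^1_x\cap H^1_tH^{-1}_x$, so the product rule applies. In the original variables it gives
\[
\partial_t(\rho\sigma)+\dive(\sigma M+\zeta)=E-h^{-1}\rho\,\psi\int F .
\]
Integrating this identity, we find $\int F=0$.

The unit ball of $\mathcal B$ is compact for uniform convergence of $(\nabla\sigma',\zeta')$, and $\mathcal S$ is compact. Hence $\mathcal S\mathcal M$ and $\mathcal S(E/\rho)$ are norm continuous in the parameter. Invertibility of $\mathrm{Id}+\mathcal S\mathcal M$ is an open condition, and the last assertion follows.
\end{proof}

The flux $H$ is only weakly continuous in $z$. The next lemma makes it nearly continuous on most of the domain. We write
\[
X=(\beta_1,\beta_2,\alpha_{12},\alpha_{21},J_{12}).
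\]

\begin{lemma}\label{l:flat}
Consider an admissible family and a compact set $\cC\subset\cO_{12}$. There is $\mu>0$ such that, for every $\eta>0$, one can modify $\Lambda$ and $H$ alone and obtain an admissible family with the following properties:
\begin{itemize}
\item[$(i)$] $\Lambda$ changes by at most $\eta$;
\item[$(ii)$] $\beta_1,\beta_2,\alpha_{12},\alpha_{21},\Gamma_{12}\ge\mu$ on $\cC$;
\item[$(iii)$] there are continuous functions $\widehat X$ and $\theta\ge0$ on $\cZ\times\overline Q$ such that, for every $z$, $|X-\widehat X|\le\theta$ a.e.\ and $\int_{\cC(z)}\theta\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $2\mu$ be a lower bound for the five quantities in $(ii)$ on a compact neighborhood of $\cC$ in $\cO_{12}$. Fix $z_0$. Almost every $y_0\in\cC(z_0)$ is regular and is a Lebesgue point of $H$, $|M|^p$, and $|\nabla\rho|^p$. After discarding a set of measure $\eta$, we find one shape $\delta$ for which \eqref{e:small} holds on all small boxes centered at the remaining points.

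Fix such a point, and let $\bar\Lambda,\bar H$ be the values of $\Lambda[z_0],H[z_0]$ there. The set $\mathcal I=\{i:\lambda_i[z_0](y_0)>0\}$ contains $1$ and $2$. If $k\notin\mathcal I$, then $(z_0,y_0)\notin\cO_k$, and $H_{ik}=j_{ik}$ near this point. Such an $H_{ik}$ is continuous at $(z_0,y_0)$, with value zero.

Let $B$ be a box of shape $\delta$ and size $h$ centered at $y_0$. Let $\chi$ be a rescaled copy of a fixed cutoff with values in $[0,1]$, supported in $B$ and equal to $1$ on a fraction $1-\eta$ of $B$. For $z$ near $z_0$ and $i\in\mathcal I\setminus\{1\}$, define $E_i$ by
\begin{align*}
-E_i&=\partial_t\big(\rho\chi(\bar\Lambda_i-\Lambda_i)\big)+\dive\Big(\chi(\bar\Lambda_i-\Lambda_i)M+\chi\sum_k(\bar H_{ik}-H_{ik})\Big)\\
&=(\bar\Lambda_i-\Lambda_i)(\rho\,\partial_t\chi+M\cdot\nabla\chi)+\sum_k(\bar H_{ik}-H_{ik})\cdot\nabla\chi .
\end{align*}
This function has mean zero and is weakly continuous in $z$. At $z_0$ we have $h[E_i]_B\to0$ as $h\to0$. Let $(\sigma_i,\zeta_i)$ be given by Lemma~\ref{l:corr}.

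Replace $H_{ik}$ by $(1-\chi)H_{ik}+\chi\bar H_{ik}$ for all $i,k\in\mathcal I$. Then, for each $i\in\mathcal I\setminus\{1\}$:
\begin{itemize}
\item add $\chi(\bar\Lambda_i-\Lambda_i)+\sigma_i$ to $\Lambda_i$, and subtract it from $\Lambda_1$;
\item add $\zeta_i-\chi\sum_{k\notin\mathcal I}H_{ik}$ to $H_{i1}$, and subtract it from $H_{1i}$.
\end{itemize}
These changes preserve $(A_3)$. The added terms are uniformly as small as we wish, if $h$ is small and then $z$ is close to $z_0$. Up to such errors, $J_{ik}$ is replaced by a convex combination of itself and its Lebesgue value at $(z_0,y_0)$. The function $\Gamma_{ik}$ is concave in $J_{ik}$, and $\alpha,\beta,G$ are continuous at $(z_0,y_0)$. So all the lower bounds in $(A_4)$ that hold near $(z_0,y_0)$ persist, up to a factor $1/2$. We can also ensure $(i)$ and
\[
|X-\chi\bar X|\le\eta+C(1-\chi),
\]
where $\bar X$ is the Lebesgue value of $X$, and $C$ depends only on the bounds \eqref{e:Jbound}.

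By Vitali's theorem, finitely many disjoint boxes of this kind cover $\cC(z_0)$ up to measure $2\eta$. Since $\cC$ is compact, they cover $\cC(z)$ up to measure $3\eta$ for $z$ near $z_0$. We have thus defined a modification on a neighborhood of each $z_0$.

Combine finitely many of these modifications by a partition of unity on $\cZ$. The equations are linear in $(\Lambda,H)$ and the constraints are concave, so the result is admissible and satisfies $(i)$ and $(ii)$. Let $\widehat X$ and $\theta$ be the corresponding combinations of $\sum_B\chi\bar X$ and of $\eta+C(1-\sum_B\chi)$. Then $\int_{\cC(z)}\theta\le C\eta$, and it remains to rename $\eta$.
\end{proof}

We turn to the oscillations. Let $\cV$ be the finite-dimensional open set of \emph{frozen states} $(\rho,G,M,X)$, with $X=(\beta_1,\beta_2,\alpha_{12},\alpha_{21},J)$, defined by
\[
\rho,\beta_1,\beta_2,\alpha_{12},\alpha_{21}>0,\qquad|J|^2<\alpha_{12}\alpha_{21}\,G\cdot J .
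\]
We write $D(X)=\alpha_{12}+\alpha_{21}+\min\{\beta_1,\beta_2\}^2$.

\begin{lemma}\label{l:wave}
For every compact $\cK\subset\cV$ there is a compact $\cK'\subset\cV$ with the following property. For each state in $\cK$ and each $\vartheta\in[0,1]$ there are smooth $s,a,r$ and continuous $A_1,A_2$, compactly supported in $(0,1)^{1+d}$. They vanish for $\vartheta=0$ and depend continuously on the state and on $\vartheta$, in $C^1$ and in $C^0$ respectively. Moreover:
\begin{itemize}
\item[$(i)$] $\int s\,dx=0$, $\dive a=0$, $Gs-a$ is the gradient of a function supported in the cube, and
\[
\rho\,\partial_ts+\dive\big(s(M+a)+r\big)=0;
\]
\item[$(ii)$] the state $\big(\rho,G,M,X+(s-A_1,-s-A_2,A_1,A_2,r)\big)$ takes values in $\cK'$;
\item[$(iii)$] $A_1+A_2\le0$, and $\iint(2s^2-A_1-A_2)\ge D(X)/100$ if $\vartheta=1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a unit vector $\xi$, put $G^\xi=G-(\xi\cdot G)\xi$. A \emph{wave} consists of $\xi$, a number $c_1$, a smooth periodic profile $g$ of mean zero, and continuous functions $\mathsf a_1,\mathsf a_2$ on the range of $g$ with $\mathsf a_i(0)=0$ and $\mathsf a_1+\mathsf a_2\le0$. It is \emph{suitable} for a state if
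\[
X+\big(s-\mathsf a_1(s),\,-s-\mathsf a_2(s),\,\mathsf a_1(s),\,\mathsf a_2(s),\,(c_1s-s^2)G^\xi\big)
\]
gives a state in $\cV$ for all $s$ in the range of $g$, and if its \emph{gain}, the mean of $2g^2-\mathsf a_1(g)-\mathsf a_2(g)$, exceeds $D(X)/12$. This is an open condition on the state. We show that one of two waves is always suitable.

The first has $\xi=G/|G|$, $c_1=0$, $\mathsf a_i=0$, and $g=\frac12\min\{\beta_1,\beta_2\}\sin$. It stays in $\cV$, and its gain is $\frac14\min\{\beta_1,\beta_2\}^2$.

For the second, let $c=|J|^2/(G\cdot J)$ and $\tau=(c/(\alpha_{12}\alpha_{21}))^{1/2}\in(0,1)$. The vector $J/c$ is orthogonal to $G-J/c$. Hence $J/c=G^\xi$ for some $\xi$: take $\xi$ parallel to $G-J/c$, or orthogonal to $G$ if $J/c=G$. The latter choice uses $d\ge2$. With $c_1=\tau(\alpha_{21}-\alpha_{12})$, the perturbed flux is
\[
c(s)\,G^\xi,\qquad c(s)=(\tau\alpha_{12}+s)(\tau\alpha_{21}-s).
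\]
For $-\tau\alpha_{12}<s<\tau\alpha_{21}$, define $\mathsf a_1,\mathsf a_2$ by
\[
\alpha_{12}+\mathsf a_1=(\alpha_{12}+s)\omega,\quad\ \alpha_{21}+\mathsf a_2=(\alpha_{21}-s)\omega,\quad\ \omega^2=\min\Big\{1,\frac{c(s)}{\tau^2(\alpha_{12}+s)(\alpha_{21}-s)}\Big\},
\]
with $\omega>0$. The free amounts do not decrease, and the product of the new reserves exceeds $c(s)$. Since $G\cdot G^\xi=|G^\xi|^2>0$, the state stays in $\cV$. We have $-\mathsf a_1-\mathsf a_2=(1-\omega)(\alpha_{12}+\alpha_{21})$, and $\omega\to0$ at both ends of the interval. A profile that spends most of its period near the ends has gain at least $\frac12(\alpha_{12}+\alpha_{21})$. The larger of the two gains is at least $D(X)/6$.

Cover $\cK$ by finitely many open sets, each with a fixed suitable wave, indexed by $l=1,\dots,l_0$. Take a subordinate partition of unity. For each state, divide $(0,1)$ into consecutive intervals $(t_{l-1},t_l)$ whose lengths are the values of the partition. Set
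\[
\chi_l(t,x)=\chi(x)\,\psi\big(8l_0(t-t_{l-1})\big)\,\psi\big(8l_0(t_l-t)\big).
\]
Here $\chi,\psi$ are smooth with values in $[0,1]$, $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$, and $\chi\in C_c^\infty((0,1)^d)$ equals $1$ on a cube of measure $1/2$. The $\chi_l$ have disjoint supports and depend continuously on the state. Their sum equals $1$ on a set of measure at least $1/4$.

Let $\hat g_l$ be periodic with $\hat g_l''=g_l$. For a large frequency $n$, define
\begin{gather*}
\tau_l=n\,\xi_l\cdot(x-tM/\rho),\qquad\phi_l=\vartheta n^{-2}\chi_l\,\hat g_l(\tau_l),\qquad\phi=\sum_l\phi_l,\qquad M_l=M+c_{1,l}G^{\xi_l},\\
s=\Delta\phi,\qquad a=G\Delta\phi-\nabla(G\cdot\nabla\phi),\qquad A_i=\sum_l\mathsf a_{i,l}\big(\vartheta\chi_lg_l(\tau_l)\big),\\
r=-s(M+a)-\rho\nabla\partial_t\phi+\sum_l\big(M_l\Delta\phi_l-\nabla(M_l\cdot\nabla\phi_l)\big).
\end{gather*}
Then $(i)$ holds identically. On the support of $\chi_l$ we have, up to errors $O(1/n)$ that are uniform in the parameters,
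\[
s=\vartheta\chi_lg_l(\tau_l),\qquad a=sG^{\xi_l},\qquad r=(c_{1,l}s-s^2)G^{\xi_l}.
\]
For large $n$, property $(ii)$ follows by compactness. For $\vartheta=1$, the integral in $(iii)$ is at least $D(X)/48-o(1)$, uniformly on $\cK$.
\end{proof}

We also need compactness of the gradient part of $M$, namely
\[
q=M-\PP M=M-\PP(\rho b_u).
\]
For an admissible family with $|\Lambda-\lambda|\le1$, $(A_3)$ gives
\begin{equation}\label{e:veq}
\partial_t(\rho v_i)+\dive\Big(v_iM+(v_i-\Lambda_i)(W-w)+\sum_kJ_{ik}\Big)=0,\qquad(\rho v_i)(0)=\rho_i^0 .
\end{equation}
If $W\in\cW$, the flux in \eqref{e:veq} is bounded in $L^2(Q)$ by a constant $C_1$ that depends only on the data. Let $\cZ'$ be the closed set of those $z\in\cZ$ with $\|\partial_t(\rho u_i)\|_{L^2(0,1;H^{-1})}\le C_1$ for all $i$.

\begin{lemma}\label{l:q}
The map $z\mapsto q$ is strongly continuous from $\cZ'$ to $L^2_{\rm loc}(Q)$.
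\end{lemma}

\begin{proof}
The map is weakly continuous. It therefore suffices to prove that, for $\chi\in C_c^\infty(0,1)$, the quantity
\[
\iint\chi|q|^2=-\iint\chi\,q\cdot\nabla P(\rho)+\iint\chi\,q\cdot\rho b_u
\]
is continuous. Since $\partial_t\rho=-\dive q$, the chain rule \cite[Lemma~1.5]{AL} shows that the first term equals $\iint\chi'\rho^{\gamma+1}/(\gamma+1)$, which is continuous. In the second term we may assume that the $b_i$ are smooth, at the price of a uniformly small error. Then $\Pi=\Delta^{-1}\dive(\rho b_u)$ is bounded and weakly continuous in $H^1(Q)$ on $\cZ'$. The second term equals $\iint\chi\,q\cdot\nabla\Pi=-\iint\rho\,\partial_t(\chi\Pi)$, which is continuous as well.
\end{proof}

\begin{proposition}\label{p:step}
Consider an admissible family, compact sets $\cC\subset\cO_{12}$ and $\mathcal T\subset L^2(Q;\R^N)$, and $\varepsilon>0$. There are $\delta>0$ and an admissible family, marked by primes, in which all reserves other than $\alpha_{12},\alpha_{21}$ are unchanged, such that for all $z\in\cZ$
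\begin{equation}\label{e:step1}
\|\Lambda'-\Lambda\|_\infty\le\varepsilon,\qquad\|f'-f\|_p\le\varepsilon,\qquad\sup_{\varphi\in\mathcal T}|\langle v'-v,\varphi\rangle|\le\varepsilon,\qquad\cE'\le\cE+\varepsilon .
\end{equation}
If $z\in\cZ'$ and $\|w-\PP(\rho b_u)-f'\|_p\le\delta$, then moreover
\begin{equation}\label{e:step2}
\cE'\le\cE-\frac1{100}\int_{\cC(z)}D_{12}+\varepsilon .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove the statement with a fixed multiple of $\varepsilon$. We choose $L$ large, and then $\eta$, $\delta$, $h$ small, in this order, with $1/\delta$ and $1/h$ integers. Constants $C$ do not depend on $\eta,\delta,h,z$.

\emph{Good cells.} Let $\cC'\subset\cO_{12}$ be a compact neighborhood of $\cC$. Apply Lemma~\ref{l:flat} with $\cC'$ and $\eta$. This leaves $\tM$ unchanged and alters $v,f,\cE,D_{12}$ by $O(\eta)$. From now on, unprimed symbols refer to the resulting family.

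Divide $\overline Q$ into closed cubes $K$ of side $h$, called cells, with centers $y_K$. For small $h$, every cell that meets $\cC(z)$ lies in $\cC'(z)$. Let $\bar M$ be the mean of $\tM$ on $K$. We call $K$ \emph{good} for $z$ if
\begin{equation}\label{e:good}
K\subset\cC'(z),\qquad\theta(z,y_K)\le\sqrt\eta,\qquad|\bar M|+[\nabla\rho]_K\le L,\qquad[\tM-\bar M]_K\le\sqrt\delta .
\end{equation}
The set $\mathcal G_K$ of such $z$ is closed, by weak lower semicontinuity.

For $h$ small and $z$ in a neighborhood of $\mathcal G_K$, we have $|X-\widehat X(z,y_K)|\le3\sqrt\eta$ a.e.\ in $K$. For $\eta$ small, the frozen state
\[
\big(\rho(y_K),\,G_{12}(y_K),\,\bar M,\,\widehat X(z,y_K)\big)
\]
then lies in a compact set $\cK\subset\cV$ that depends only on $\cC'$, $\mu$, and $L$. Take the functions of Lemma~\ref{l:wave} for this state and for $\vartheta\in[0,1]$, and transplant them to $K$ by translation and dilation.

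\emph{Restoring the equation.} By Lemma~\ref{l:wave}$(i)$,
\[
E_0:=\partial_t(\rho s)+\dive\big(s(\tM+a)+r\big)=(\rho-\rho(y_K))\,\partial_ts+(\tM-\bar M)\cdot\nabla s .
\]
Let $\psi(x)\ge0$ be a fixed bump function transplanted to $K$. Put $c(t)=\int\rho s\,dx/\int\rho\psi\,dx$ and
\[
E=E_0-\partial_t(\rho c\psi)-\dive\big(c\psi(\tM+a)\big)=E_0-\rho\psi c'-c\,(\tM+a)\cdot\nabla\psi .
\]
Since $\int s\,dx=0$, we have $|c|\le C\operatorname{osc}_K\rho\le\delta$ for small $h$. Since $\int\rho(s-c\psi)\,dx=0$, we have $\int E\,dx=0$ for almost every $t$. This identity expresses $c'$ through the other terms. It follows that $E$ is weakly continuous in $(z,\vartheta)$, and that $h[E]_K\le C\sqrt\delta$ on $\mathcal G_K$.

Cut $K$ into boxes $B$ of shape $\delta$. On each of them $E$ has mean zero, and $[\,\cdot\,]_B\le\delta^{-1/p}[\,\cdot\,]_K$. For $z\in\mathcal G_K$, $\delta$ small, and $h\le\delta$, condition \eqref{e:small} holds for the flux $\tM+a$. Apply Lemma~\ref{l:corr} to $-E$ on each box and add the results. We obtain $(\sigma,\zeta)$ with
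\[
|\sigma|/\delta+|\zeta|\le C\delta^{1/2-1/p}.
\]
This pair is defined, continuous, and obeys such a bound for all $\vartheta\in[0,1]$ and all $z$ in a neighborhood of $\mathcal G_K$. Now let $\vartheta$ be a continuous function of $z$, equal to $1$ on $\mathcal G_K$ and supported in a small enough neighborhood of it.

\emph{The new family.} On each cell, set
\begin{gather*}
W'=W+a,\qquad S_{12}'=S_{12}+s-c\psi+\sigma,\qquad\alpha_{12}'=\alpha_{12}+A_1,\qquad\alpha_{21}'=\alpha_{21}+A_2,\\
R_{12}'=R_{12}+r+\zeta-\big(S_{12}-S_{12}(y_K)\big)a .
\end{gather*}
For every other pair, set $R_{ik}'=R_{ik}-(S_{ik}-S_{ik}(y_K))a$. Extend $S'$ and $R'$ by antisymmetry, and leave the remaining fields unchanged. Since $\dive a=0$, the equations $(A_3)$ hold.

The terms $(S_{ik}-S_{ik}(y_K))a$ tend to zero uniformly with $h$, and are supported within distance $Ch$ of the support of $S_{ik}$. For small $h$ they respect $(A_1)$, and also $(A_4)$ for the other pairs. For the pair $(1,2)$, the new state on a cell with $\vartheta>0$ lies within $3\sqrt\eta+C\delta^{1/2-1/p}$ of $\cK'$. Thus the new family is admissible.

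By Lemma~\ref{l:wave}$(i)$, the contribution of $K$ satisfies $a=\PP(G_{12}(y_K)s)$. Therefore
\[
f'-f=\PP\sum_K\Big(\big(G_{12}(y_K)-G_{12}\big)s+G_{12}(c\psi-\sigma)\Big),\qquad\text{so that}\quad\|f'-f\|_p\le C\delta .
\]
The function $s$ is bounded and has mean zero on each cell. Its pairing with the elements of a compact subset of $L^2$ thus tends to zero uniformly as $h\to0$. This applies to $\mathcal T$. It also applies to $v_1-v_2$, because $\rho v$ ranges over a compact set and $\rho$ is bounded below on the cells involved. Hence
\begin{equation}\label{e:gain}
\cE'\le\cE-\sum_K\int_K(2s^2-A_1-A_2)+C\delta .
\end{equation}
The integrands are nonnegative, and \eqref{e:step1} follows.

\emph{Most cells are good.} Let $z$ be as in the last assertion, and consider the cells contained in $\cC'(z)$. By Chebyshev's inequality, those that violate the second or third condition in \eqref{e:good} have total measure at most $2\sqrt\eta+\varepsilon$, if $L$ was chosen large. For the fourth condition, write
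\[
\tM=q+\PP(\rho b_v)+\big(f-w+\PP(\rho b_u)\big).
\]
The last term has $L^p$ norm at most $C\delta$. The second ranges over a compact subset of $L^p(Q)$. The first ranges over a compact subset of $L^2_{\rm loc}(Q)$ by Lemma~\ref{l:q}, and is bounded in $L^{2p}(\cC'(z))$ by Lemma~\ref{l:pos}. These compact sets do not depend on $h$. For small $h$ we therefore have
\[
\sum_K|K|\,[\tM-\bar M]_K^p\le C\delta^p ,
\]
and the cells that violate the fourth condition have measure at most $C\delta^{p/2}$.

The good cells thus cover $\cC(z)$ up to measure $2\varepsilon$. On each of them $\vartheta=1$ and $D(\widehat X(z,y_K))\ge D_{12}-C\sqrt\eta$. Lemma~\ref{l:wave}$(iii)$ and \eqref{e:gain} give \eqref{e:step2}.
\end{proof}

\section{Existence in dimension two and higher}\label{s:exist}

\begin{theorem}\label{t:main}
Let $d\ge2$, $N\ge3$, and $\gamma\ge1$, and assume $(b_1)$ and $(b_2)$. For all nonnegative $\rho_1^0,\dots,\rho_N^0\in L^\infty(\T^d)$, system \eqref{e:main} has a global weak solution. It can be chosen so that $\rho_i\rho_k=0$ a.e.\ for $i\ne k$.
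\end{theorem}

\begin{proof}
We first complete the definition of one round of the scheme. Starting from the initial family, apply Proposition~\ref{p:step} repeatedly, running cyclically through the pairs of species. Step $n\ge0$ leads from the $n$-th family to the next, and returns a number $\delta_n$. Its inputs are chosen as follows:
\begin{itemize}
\item along the steps devoted to $(i,k)$, the compact sets $\cC_n$ increase and exhaust $\cO_{ik}$;
\item $\mathcal T_n$ contains the first $n$ terms of a fixed dense sequence in $L^2$, and all the functions $(v^m-\lambda)[z]$ with $m\le n$ and $z\in\cZ$, which form a compact set by $(A_1)$ and $(A_2)$;
\item $\varepsilon_n=2^{-n-1}\min\{1,\delta_0,\dots,\delta_{n-1}\}$.
\end{itemize}
By \eqref{e:step1}, $f^n\to f^\infty$ in $C(\cZ;L^p)$, with
\begin{equation}\label{e:tail}
\|f^n-f^0\|_p\le1,\qquad\|f^\infty-f^{n+1}\|_p\le\delta_n .
\end{equation}
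Since $f^0=-\PP(\rho b_\lambda)$, the first bound gives $W^n\in\cW$. Also $|\Lambda^n-\lambda|\le1$.

The labels $v^n$ converge weakly to some $v^\infty$, uniformly in $z$. For each fixed $z$ the convergence is strong. Indeed,
\[
|\langle v^\infty-v^n,v^n-\lambda\rangle|\le\sum_{m\ge n}\varepsilon_m\to0,
\]
so that $\|v^n-\lambda\|_2\to\|v^\infty-\lambda\|_2$. Consequently, $W^n\to W^\infty:=f^\infty+\PP(\rho b_{v^\infty})$ strongly for each $z$. The map
\[
\mathcal F(z)=(v^\infty,W^\infty)
\]
is continuous from $\cZ$ to the compact convex set $\cU\times\cW$.

By Dugundji's theorem \cite{Dug}, a continuous map from a closed subset of a metric space into a convex subset of a locally convex space extends continuously to the whole space, with values in the same set. Extend $\mathcal F$ to $\mathcal Y$. For every $\nu$, the Schauder--Tychonoff theorem gives a fixed point $(u^\nu,w^\nu)$ of $\mathcal F\circ z^\nu$. Let $z$ be a limit point of $z^\nu(u^\nu,w^\nu)$ as $\nu\to0$. Then $z\in\cZ$, and
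\[
u=v^\infty[z],\qquad w=W^\infty[z].
\]
We now work at this $z$. By \eqref{e:veq} and weak lower semicontinuity, $z\in\cZ'$. Moreover, $w-\PP(\rho b_u)=f^\infty$. By \eqref{e:tail}, inequality \eqref{e:step2} holds at every step. Since $\cE$ is bounded below,
\[
\int_{\cC_n(z)}D_{ik}^n\to0\quad\text{along the steps devoted to }(i,k).
\]
By \eqref{e:absent}, $D^n_{ik}=0$ a.e.\ on $\{\rho>0\}\setminus\cO_{ik}(z)$. Hence $D_{ik}^n\to0$ in $L^1(\{\rho>0\})$ along these steps. The reserve $\alpha_{ik}^n$ does not change during the other steps, so all reserves tend to zero in this space along the full sequence. Thus $\beta_i^n\to u_i$ on $\{\rho>0\}$, and $\min\{u_i,u_k\}=0$ there for all $i\ne k$.

By \eqref{e:Jbound}, $J^n_{ik}\to0$ in $L^1(Q)$. Letting $n\to\infty$ in \eqref{e:veq}, we find that $\rho_i=\rho u_i$ satisfies
\[
\partial_t\rho_i+\dive(u_iM)=0,\qquad\rho_i(0)=\rho_i^0 .
\]
On $\{\rho>0\}$ the label $u$ is a vertex of $\cP$, so $\rho u_ib_u=\rho_ib_i$ a.e.\ in $Q$. By \eqref{e:limit}, $u_iM=\rho_ib_i-u_i\nabla P(\rho)$. This is \eqref{e:weak} on $Q$, and concatenation gives a global solution.
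\end{proof}

\begin{remark}\label{r:energy}
Suppose that $b_i=-\nabla V_i$ with $V_i\in C^1(\T^d)$. Let $F'=\pi$ and $\mathsf E(t)=\int(F(\rho)+\sum_i\rho_iV_i)\,dx$. Test the equation for $\rho$ with $\pi(\max\{\rho,\delta\})$, which is a Lipschitz function of $P(\rho)$, and let $\delta\to0$ by monotone convergence. Then test the $i$-th equation with $V_i$ and add. For almost every $t$, this gives
\[
\mathsf E(t)+\sum_i\int_0^t\!\!\int_{\{\rho>0\}}\rho_i\,|\nabla\pi(\rho)+\nabla V_i|^2=\mathsf E(0).
\]
\end{remark}

\section{Existence in dimension one}\label{s:one}

For $d=1$ the second wave of Lemma~\ref{l:wave} is not available. In this case, however, the scheme converges with the true exchange fluxes. We use compensated compactness \cite{Tar}, as Skrzeczkowski \cite{Skr} did for two species. Our entropies are modeled on those of the chromatography system \cite{JPP}.

\begin{theorem}\label{t:one}
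Let $d=1$, $N\ge3$, and $\gamma\ge1$. Let the drifts be of class $C^2$ and satisfy $(b_2)$. For all nonnegative $\rho_1^0,\dots,\rho_N^0\in L^\infty(\T)$, system \eqref{e:main} has a global weak solution.
\end{theorem}

\begin{proof}
In Step~2, replace \eqref{e:flux} by $j_{ik}=\rho\lambda_i\lambda_k(b_i-b_k)$ on all of $Q$. The system is semilinear, and Lemma~\ref{l:lab} still holds. For each $\nu$, the map $u\mapsto\lambda$ has a fixed point by the Schauder--Tychonoff theorem. With $Z=M-\rho b_\lambda$, it satisfies
\begin{equation}\label{e:one}
\partial_t(\rho\lambda_i)+\partial_x\big(\lambda_i(\rho b_i+Z)\big)=\nu\,\partial_x^2\lambda_i .
\end{equation}
Take a sequence $\nu\to0$ along which $\rho$ converges locally uniformly, and $M$ and $\lambda$ converge weakly. Then $Z$ converges weakly to $-\partial_xP(\rho)$, and strongly to zero on the limiting vacuum set, by Lemma~\ref{l:pos}$(i)$. It suffices to prove that $\lambda$ converges strongly outside that set. By $(b_2)$, we may work locally, in a rectangle where $\rho\ge c>0$ and $b_1<\dots<b_N$. There, $Z$ and $\partial_x\rho$ are bounded in $L^p$.

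Test \eqref{e:one} with $\varphi\log(\lambda_i+\varepsilon)$, where $\varphi\ge0$ is a cutoff. Sum over $i$ and let $\varepsilon\to0$. Apart from the dissipation and from bounded terms, the only contribution is
\[
\iint\varphi\rho\sum_i(b_i-b_\lambda)\partial_x\lambda_i=-\sum_i\iint\lambda_i\,\partial_x(\varphi\rho b_i),
\]
which is bounded too. Hence $\sqrt\nu\,\partial_x\lambda$ is bounded in $L^2_{\rm loc}$.

Fix $k<N$. For rational $\vartheta\in(0,1)$, let $\kappa=b_k+\vartheta(b_{k+1}-b_k)$ and
\[
S_\kappa=\sum_i\frac{\lambda_i}{b_i-\kappa}.
\]
Since $\sum_i\lambda_ib_i/(b_i-\kappa)=\kappa S_\kappa+1$, equation \eqref{e:one} gives
\[
\partial_t(\rho S_\kappa)+\partial_x\big(S_\kappa(\rho\kappa+Z)\big)=\nu\,\partial_x^2S_\kappa+g,
\]
with $g$ bounded in $L^2_{\rm loc}$. Let $A$ be the positive or the negative part of $S_\kappa$, and let $F=A(\rho\kappa+Z)$. Kato's inequality gives
\[
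\partial_t(\rho A)+\partial_xF\le\nu\,\partial_x^2A+|g| .
\]
The defect in this inequality is a nonnegative measure, which is locally bounded by testing. Thus $\partial_t(\rho A)+\partial_xF$ is the sum of a locally bounded sequence of measures and a sequence tending to zero in $H^{-1}_{\rm loc}$. It is also bounded in $W^{-1,p}$. By Murat's lemma \cite{Mur}, it is compact in $H^{-1}_{\rm loc}$.

Pass to a subsequence that generates a Young measure for $\lambda$, and denote weak limits by brackets. For any two such pairs, the div--curl lemma gives
\begin{equation}\label{e:divcurl}
\rho\,(\kappa'-\kappa)\langle AA'\rangle=\langle A\rangle\langle F'\rangle-\langle A'\rangle\langle F\rangle\qquad\text{a.e.}
\end{equation}
Fix a point where all these identities hold. For $\lambda\in\cP$, the function $\kappa\mapsto S_\kappa$ is strictly increasing on $(b_k,b_{k+1})$. There is a unique $\kappa_k(\lambda)\in[b_k,b_{k+1}]$, continuous in $\lambda$, such that $S_\kappa$ has the sign of $\kappa-\kappa_k(\lambda)$.

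Suppose that $\kappa_k$ is not constant on the support of the Young measure. Then there are $\kappa<\kappa'$ for which $\langle S_\kappa^\pm\rangle$ and $\langle S_{\kappa'}^\pm\rangle$ are all positive. Write $c^\pm_\kappa=\langle F\rangle/\langle A\rangle$ for $A=S^\pm_\kappa$. Since $S_\kappa^+S_{\kappa'}^-=S_{\kappa'}^+S_{\kappa'}^-=0$, identity \eqref{e:divcurl} gives $c^+_\kappa=c^-_{\kappa'}=c^+_{\kappa'}$. A further application gives $\langle S_\kappa^+S_{\kappa'}^+\rangle=0$. This is impossible, because $S_{\kappa'}^+\ge S_\kappa^+$ and $\langle S_\kappa^+\rangle>0$.

Hence $\kappa_1,\dots,\kappa_{N-1}$ are constant on the support. They determine $\lambda$. Indeed, for $\lambda$ in the interior of $\cP$ they are the roots of $\sum_i\lambda_i\prod_{l\ne i}(b_l-\kappa)$, so that
\[
\lambda_i=\frac{\prod_{k<N}(\kappa_k-b_i)}{\prod_{l\ne i}(b_l-b_i)},
\]
and this formula extends to $\cP$ by continuity. The Young measure is therefore a Dirac mass, and $\lambda$ converges strongly. Passing to the limit in \eqref{e:one} gives \eqref{e:weak} on $Q$, and concatenation concludes the proof.
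\end{proof}

\end{document}
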